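# LARGE ADDITIVITY OF STRONG MEASURE ZERO WITHOUT COHEN REALS

Claude

*Autonomous unpublished manuscript*

**ABSTRACT.** Assume $V=L$. Let $\kappa$ be regular and uncountable, and let $\mu,\lambda$ be cardinals of uncountable cofinality with $\kappa,\mu\le\lambda$. Then there is a cardinal preserving extension with no Cohen reals over $L$ in which:

1. The additivity of the strong measure zero ideal is $\kappa$, $\mathfrak d=\mu$, and $2^{\aleph_0}=\lambda$.
2. There is a strong measure zero set of size $2^{\aleph_0}$.

These are all the values that ZFC allows for the three cardinals.

## §0. Introduction

This paper concerns the additivity of the strong measure zero ideal in models without Cohen reals. Goldstern, Judah and Shelah [7] showed that it can equal $\mathfrak c=\aleph_2$ in such a model, and noted the lack of methods for a larger continuum. We remove the restriction to $\aleph_2$ and determine all the possibilities.

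**0.1 Definition:** A set $X\subseteq 2^\omega$ has *strong measure zero* if for every $H\in\omega^\omega$ there are strings $s_m$ with $|s_m|\ge H(m)$ and $X\subseteq\bigcup_m[s_m]$. These sets form a $\sigma$-ideal $\mathcal S$. We write $\mathbf{Add}(\mathcal S)$ for $\operatorname{add}(\mathcal S)=\mathfrak c$.

Pawlikowski [13] obtained $\mathbf{Add}(\mathcal S)$ together with $\mathfrak b<\mathfrak c$ by a finite support iteration. The Cohen reals were then eliminated:

**0.2 Theorem** ([7, 0.16]): It is consistent that $\mathfrak c=\mathfrak d=\aleph_2>\mathfrak b$, $\mathbf{Add}(\mathcal S)$ holds, and no real is Cohen over $L$.

Models of $\mathbf{Add}(\mathcal S)$ with $\mathfrak d=\aleph_1$ and $\mathfrak c=\aleph_2$ appear in [6], [7] and [1, 8.4.11]. All these constructions use countable support iterations, which cannot make $\mathfrak c$ larger. Bartoszyński and Shelah [2] used a product to get $\mathfrak d=\aleph_1$, $\operatorname{non}(\mathcal S)=\mathfrak c$ large, and a strong measure zero set of size $\mathfrak c$. Their theorem does not give additivity. The recent results controlling $\operatorname{add}(\mathcal S)$ with large continuum ([4], [5]) use finite supports, and so add Cohen reals.

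In §4 we prove:

**0.3 Theorem:** Assume CH. Let $\kappa$ be regular and uncountable, and let $\mu=\mu^{\aleph_0}$ and $\lambda=\lambda^{\aleph_0}$ be infinite cardinals with $\kappa,\mu\le\lambda$. Then some proper $\aleph_2$-cc forcing notion forces:

1. Every real lies in a closed null set coded in $V$. In particular, no real is Cohen over $V$.
2. $\operatorname{add}(\mathcal S)=\operatorname{cov}(\mathcal S)=\kappa$.
3. $\mathfrak b=\aleph_1$, $\mathfrak d=\mu$ and $\mathfrak c=\lambda$.
4. There is a strong measure zero set of size $\mathfrak c$.

**0.4 Corollary:** Over $L$, for every regular $\kappa\ge\aleph_2$, there is a cardinal preserving extension satisfying

$$\mathfrak c=\mathfrak d=\kappa>\mathfrak b\ +\ \mathbf{Add}(\mathcal S)\ +\ \text{no real is Cohen over }L.$$

**0.5 Remarks:** (a) ZFC proves that $\operatorname{add}(\mathcal S)$ is regular and uncountable, that $\mathfrak d$ and $\mathfrak c$ have uncountable cofinality, and that $\operatorname{add}(\mathcal S),\mathfrak d\le\mathfrak c$. So over $L$, 0.3 realizes every possible triple, including those with $\mathfrak d$ singular.

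(b) If $\kappa>\aleph_1$, there is no choice about $\mathfrak b$. Without Cohen reals over $L$ we have $\operatorname{add}(\mathcal M)=\aleph_1$, while $\operatorname{add}(\mathcal M)=\min\{\mathfrak b,\operatorname{non}(\mathcal S)\}$ by Miller [12].

(c) Making $\mathfrak d=\aleph_3$ over $L$ without Cohen reals is a test problem of Judah; see [14].

(d) We do not treat the other model of [7], in which all strong measure zero sets are small and there is a generalized Sierpiński set. We also make no claim that P-points are preserved.

Our forcing is not an iteration. It has two kinds of coordinates. The first kind add unbounded reals by pausing for a long time, somewhat as in Matet forcing [11], but their pauses must be nested. The second kind guess initial segments of reals. They descend from the forcing $PT_H$ of [7], and our 4.1 takes the place of [7, 2.32]. The ultrafilter arguments follow the Galvin–Glazer method, as developed for located words in [3] and with homomorphisms in [8].

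**0.6 Notation:** As in [7], $q\ge p$ means that $q$ is stronger than $p$. The generic filter is $G$. "Almost all" means all but finitely many. CH is assumed in the ground model throughout.

## §1. Some standard tools

**1.1 Fact:** Let $X\in\mathcal S$, let $E\subseteq\omega$ be infinite, and let $l_j\in\omega$ for $j\in\omega$. There are $\sigma(j)\in2^{l_j}$ such that every $z\in X$ extends $\sigma(j)$ for infinitely many $j\in E$.

(Split $E$ into infinitely many infinite sets and apply 0.1 to each.)

**1.2 Fact** (Hales–Jewett [9]): For every finite set $\Lambda$ and every finite number of colors there is $N$ such that each coloring of $\Lambda^N$ is constant on a line. A line is obtained by fixing the entries outside some nonempty set of positions and giving those positions a common, arbitrary value.

**1.3 Fact** ([10, Chapter 2]): Let $\mathbf B$ be a nonempty compact Hausdorff semigroup in which all maps $u\mapsto u+v$ are continuous. There is an idempotent $e\in\mathbf B$ such that $e+\mathbf B+e$ is a group with identity $e$.

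**1.4 Definition and Fact** (see [3], [10]): Suppose each $m\in\omega$ has a finite alphabet with a distinguished blank letter. A *word* chooses a letter for each $m$, almost always the blank. Its *support* is the set of nonblank positions. Words with disjoint supports have a union $w\cup v$, which we write as $w+v$ when the support of $w$ precedes that of $v$.

Let $\Gamma$ be the space of ultrafilters on the set of words that concentrate, for every $m$, on words supported beyond $m$. Put
$$Y\in u+u'\iff\{w:\{v:w+v\in Y\}\in u'\}\in u .$$
Then $\Gamma$ is a semigroup as in 1.3. Its identity is the principal ultrafilter at the empty word. A letterwise map that fixes the blanks induces an endomorphism of $\Gamma$.

For a finite coloring $\chi$ of the words, let $\chi(w+u)$ be the value of $\chi(w+v)$ for $u$-most $v$. Then $\chi(w+(u+u'))=\chi((w+v)+u')$ for $u$-most $v$.

## §2. Pauses and guesses

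Fix $\mu$. For each ordinal $\theta$ we define a forcing notion $P_\theta$. We will show:

- (a) $P_\theta$ is proper and $\aleph_2$-cc (this section).
- (b) $P_\theta$ has a pure decision property, and so adds no Cohen reals (§3).
- (c) A coordinate $\delta<\theta$ can copy covers added by $P_\delta$ (§4).

A *pattern* on $D\times I$, where $I\subseteq\omega$, is a function $o$ with $o(\delta,n)\in2^n$. We call $o(\delta,\cdot)$ its *row* $\delta$.

**2.1 Definition:** A condition $p\in P_\theta$ consists of the following data.

- (A) Countable, possibly empty, sets $A\subseteq\mu$ and $D\subseteq\theta$.
- (B) Natural numbers $i_0<i_1<\cdots$, the *points*. The interval $[0,i_0)$ is the *trunk*, and $I_m=[i_m,i_{m+1})$ is *block* $m$.
- (C) *Labels* from $A$ on some of the points $i_1,i_2,\dots$, at most one per point. Each $\beta\in A$ labels infinitely many points.
- (D) Sets $x_\beta\subseteq\omega$ for $\beta\in A$, and $T_\delta\subseteq\omega\setminus i_0$ for $\delta\in D$.
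- (E) A pattern $g$ on $D\times\omega$, the *default*. For each block $I$, a set $O(I)$ of patterns on $D\times I$, its *options*, containing the restriction of $g$.

For an ordinal $c$, let $\rho_c o$ be $o$ with all rows below $c$ reset to the default. Thus $\rho_0o=o$ and $\rho_c\rho_{c'}=\rho_{\max(c,c')}$. A block is *$c$-closed* if its set of options is closed under $\rho_c$.

A pattern $o$ on $D\times I$ *guesses $z$ for $\delta$* if $z$ extends $o(\delta,n)$ for some $n\in T_\delta\cap I$. A block is *$\delta$-rich* if every $z\in2^\omega$ is guessed for $\delta$ by one of its options. We require:

- (F) For each $\delta\in D$, almost all blocks are $\delta$-closed and infinitely many are $\delta$-rich.

For *every* ordinal $c$, almost all blocks are then $c$-closed. Indeed, $\rho_c$ either equals $\rho_{\min(D\setminus c)}$ or always returns the default. We use superscripts to distinguish the data of different conditions.

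**2.2 Definition:** A *$\beta$-pause* is an interval $[a,b)$ such that $a<b$ are both labelled $\beta$. A *nest* is a set of pauses any two of which are disjoint or comparable under inclusion. To *apply* a nest is to remove all its $\beta$-pauses from $x_\beta$, for each $\beta$.

We let $q\ge p$ if the following hold.

1. $A^p\subseteq A^q$ and $D^p\subseteq D^q$. Every point of $q$ is a point of $p$. A point with label $\beta\in A^p$ in $q$ has the same label in $p$.
2. On $D^p$ times the trunk of $p$, $g^q=g^p$. For a block $I$ of $p$, let $R(I)$ consist of the restrictions to $D^p\times I$ of the options of the $q$-block containing $I$ (or of $g^q$, if $I$ is in the trunk of $q$). Then $R(I)\subseteq O^p(I)$. If $|R(I)|>1$, then $g^q=g^p$ on $D^p\times I$.
3. $T^q_\delta\subseteq T^p_\delta$ for $\delta\in D^p$. Some nest of $p$, called a *witness*, turns each $x^p_\beta$ into $x^q_\beta$. Its pauses contain no point of $q$ and no element of any $T^q_\delta$, $\delta\in D^p$.

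**2.3 Fact:** The relation $\ge$ is transitive.

Proof: Let $r\ge q\ge p$. Clauses (1) and (2) are immediate. Each pause in a witness for $q\ge p$ lies in the trunk or in one block of $q$, while pauses of $q$ are unions of blocks of $q$. So we can add to this witness those pauses of a witness for $r\ge q$ whose labels are in $A^p$. This *combined witness* works for $r\ge p$. ∎

Extensions do not change the trunk. By 2.6 below, the generic filter therefore defines sets $\dot x_\beta$ and a pattern $\dot g$ on $\theta\times\omega$. A condition forces that $\dot g$ restricts to an option on each of its blocks.

Deleting the rows $\ge\delta$ of $p$ gives a condition $p|\delta\in P_\delta$ with $p\ge p|\delta$. If $p\ge a\in P_\delta$, then $p|\delta\ge a$.

**2.4 Definition:** A letter of $p$ at position $m$ is an option of block $m$, together with an optional *$\beta$-toggle* at $i_{m+1}$ if that point has label $\beta$. The blank is the default option without a toggle. A word has *length $m$* if its support is contained in $m$. It is *plain* if it has no toggles.

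Read the toggles of a word from left to right, keeping a stack that is initially empty. A $\beta$-toggle pushes $\beta$ if $\beta$ is not in the stack, and pops $\beta$ if it is on top. In the remaining case the word is illegal. A legal word whose final stack is empty is *balanced*. Equivalently, the $\beta$-toggles pair off consecutively into $\beta$-pauses, and all these pauses form a nest.

Every finite nest has the same effect as the nest of a balanced word. To see this, drop each pause contained in another with the same label, and then join abutting pauses with the same label. Joining preserves the nest property, since a pause with a different label that contains one of the two must contain both.

For a balanced word $w$ of length $m$, define $p[w,m]\ge p$ as follows. Apply the nest of $w$, make the options of $w$ the default on the first $m$ blocks, and move these blocks into the trunk. (So $i_m$ loses its label, and $T_\delta$ becomes $T_\delta\setminus i_m$.)

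**2.5 Fact:** Suppose $r\ge p$, $i^p_m\le i_0^r$, and no pause of some witness contains $i_m^p$. Then $r\ge p[w,m]$ for some balanced $w$ of length $m$. Any such $w$ will do for which $p[w,m]$ agrees with $r$ below $i^p_m$, in $g$ and in the $x_\beta$, on the coordinates of $p$.

In particular, every extension of $p$ has a further extension above some $p[w,m]$, with $m$ as large as we wish.

Proof: The pauses to the left of $i^p_m$, together with $g^r$, give $w$. The other pauses witness $r\ge p[w,m]$. For the last statement, replace $r$ by $r[\emptyset,k]$ with $k$ large. ∎

**2.6 Fact:** The following operations produce extensions.

1. *Adding $\beta\notin A$.* Put $x_\beta=\omega$. Give infinitely many points the label $\beta$, leaving infinitely many for each old label.
2. *Adding $\delta\notin D$.* Choose any infinite $T_\delta\subseteq\omega\setminus i_0$ and any default row. Allow as options all patterns that restrict to old options.
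3. *Thinning.* Keep infinitely many points, and choose one old block inside each new block. The new options are those of the chosen block, extended by the default. Remove the new trunk from each $T_\delta$. We must keep infinitely many points with each label and choose infinitely many $\delta$-rich blocks for each $\delta\in D$.

**2.7 Lemma:** $P_\theta$ satisfies the $\aleph_2$-cc.

Proof: By CH and the $\Delta$-system lemma, among any $\aleph_2$ conditions there are two, $p$ and $p'$, that have the same points and are isomorphic via bijections $\pi:A\to A'$ and $\pi:D\to D'$. We may take these bijections to fix $A\cap A'$ and $D\cap D'$ pointwise, and the second to preserve order.

Keep the points, and take the unions of the data $x$, $T$, $g$. For $\beta\in A\setminus A'$, divide the points labelled $\beta$ between $\beta$ and $\pi\beta$, giving infinitely many to each.

Enumerate $D\cup D'$. Let $C_m$ consist of $0$ and those of the first $m$ elements $c$ for which block $m$ is $c$-closed in both conditions. Give block $m$ the options
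$$\rho_c(o\cup\pi o),\qquad o\in O(I_m),\ c\in C_m.$$
Every $c\in D\cup D'$ lies in almost all $C_m$, and rich blocks remain rich. So this is a condition, and it extends both $p$ and $p'$. ∎

**2.8 Definition and Fact:** We write $q\ge_m p$ if $q\ge p$ and:

- the points $i_0,\dots,i_m$ and their labels are the same in both;
- below $i_m$, the data $x$, $T$, $g$ agree on the coordinates of $p$;
- the options of the first $m$ blocks of $q$ are those of $p$, extended by $g^q$.

We then identify the words of length $m$ of the two conditions. By 2.5, $q[w,m]\ge p[w,m]$.

*If $r\ge p[w,m]$, there is $q\ge_m p$ such that $q[w,m]\Vdash r\in G$.*

Proof: Copy $p$ below $i_m$ on its own coordinates, and copy $r$ everywhere else. If $i_m<i^r_0$, insert the block $[i_m,i_0^r)$ with the default as its only option and with no label at $i_0^r$. A witness for $r\ge p[w,m]$ also witnesses $q\ge p$. By 2.5, every extension of $q[w,m]$ with a long enough trunk extends $r$. ∎

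**2.9 Lemma** (Fusion): Start with a condition $p_k$. Suppose that at each stage $m\ge k$ we are given some $p'_m\ge_m p_m$. We can respond with $p_{m+1}\ge_m p'_m$, making its point $i_{m+1}$ as large as we like, so that in the end some $q$ satisfies $q\ge_m p'_m$ for all $m\ge k$.

Proof: At stage $m$, bookkeeping selects coordinates $\beta_m,\delta_m$ of $p'_m$ (when available) and a finite set $C_m\subseteq D^{p'_m}$. We arrange that each coordinate that ever appears is selected infinitely often, and that each row lies in almost all $C_m$.

Thin $p_m'$ beyond $i_m$ so that block $m$ is $\delta_m$-rich, is $c$-closed for $c\in C_m$, and ends at a large point labelled $\beta_m$. Call the result $p_{m+1}$.

All data stabilize. The limit $q$ satisfies (C) and (F) by the bookkeeping. A witness for $p_{m+1}\ge_m p_m$ lies to the right of $i_m$. Hence the increasing union of the combined witnesses shows that $q$ extends each $p'_m$. ∎

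**2.10 Lemma:** Given $p$, $k$ and dense sets $\mathcal D_m$ $(m\ge k)$, there is $q\ge_k p$ with the following property. For each $m\ge k$ and each balanced $w$ of length $m$, there is $r\in\mathcal D_m$ such that $q[w,m]\Vdash r\in G$.

Proof: At stage $m$ of a fusion, apply 2.8 in turn to the finitely many $w$. ∎

**2.11 Corollary:** $P_\theta$ is proper.

Proof: Let $N$ be a countable elementary submodel containing $P_\theta$ and $p$. Let $\mathcal D_m$ be the intersection of the first $m$ open dense sets in $N$. Each stage of 2.10 can be performed in $N$, so the conditions $r$ lie in $N$. By 2.5, $q$ is $N$-generic. ∎

## §3. Pure decision

In this section $\theta\ge1$. For a condition $p$, form $\Gamma$ from the words of $p$. The ultrafilters that concentrate on balanced words form a closed subsemigroup $\mathbf B$. Choose $e\in\mathbf B$ as in 1.3.

**3.1 Definition:** Let $\delta\in D$, and let $C$ be a finite set of ordinals containing $0$. A *$(\delta,C)$-family* consists of a balanced word $w$, a finite set $M$ of blocks disjoint from the pauses of $w$, and a set $\Sigma$ of plain words supported on $M\setminus\operatorname{supp}w$, such that:

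- $\Sigma$ contains the empty word and is closed under the letterwise action of $\rho_c$ for $c\in C$;
- every $z\in2^\omega$ is guessed for $\delta$, in a block of $M$, by some $w\cup y$ with $y\in\Sigma$.

The words $w\cup y$ are the *members* of the family, and $w$ is its *default*.

**3.2 Lemma:** For every finite coloring $\chi$ of the plain words there is, beyond any given block, a $(\delta,C)$-family with $w$ plain and supported on $M$, whose members all have the same color.

Proof: Let $\rho_\infty$ send every word to the empty word. Take $N$ from 1.2 for the alphabet $C\cup\{\infty\}$. Far out, choose successive finite sets $M_1<\dots<M_N$ of $\delta$-rich blocks that are $c$-closed for all $c\in C$. Make $|M_l|$ at least $(|C|+1)^N$ times the number of plain words on $\bigcup_{l'<l}M_{l'}$. Put $M=\bigcup_l M_l$.

For a plain word $w$ on $M$, let $\Sigma(w)$ be the set of plain words $y$ on $M\setminus\operatorname{supp}w$ such that $\chi(w\cup\rho_cy)=\chi(w)$ for all $c\in C$. This set satisfies the first requirement of 3.1. Suppose the second requirement fails for every $w$, and let $z(w)$ be a real that is not guessed.

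Choose plain words $y_l$ on $M_l$ in the order $l=N,\dots,1$. We make $y_l$ guess $z(w)$, in a block of $M_l$, for every $w$ of the form
$$w'+\rho_{c_{l+1}}y_{l+1}+\dots+\rho_{c_N}y_N ,$$
where $w'$ is a plain word on $\bigcup_{l'<l}M_{l'}$ and the $c$'s are in $C\cup\{\infty\}$. There are enough rich blocks in $M_l$ to devote one to each such $w$.

Color $(c_1,\dots,c_N)$ by $\chi(\sum_l\rho_{c_l}y_l)$. Take a monochromatic line with set of variable positions $X$. Let $w$ be the word obtained by giving these positions the value $\infty$, and let $y=\sum_{l\in X}y_l$. Then $y\in\Sigma(w)$. But for $l\in X$ the word $w$ has the displayed form, so $w\cup y$ guesses $z(w)$ in $M_l$. This is a contradiction. ∎

**3.3 Lemma:** Let $Y\in e$. Beyond any given block there is a $(\delta,C)$-family whose members all belong to $Y$.

Proof: For balanced words $a$ beyond the given block, put
$$Y_a=\{y:\{v:a+y+v\in Y\}\in e\}.$$
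If $f\in\mathbf B$, then $e+f+e$ is invertible in $e+\mathbf B+e$. So $e=h+f+e$ for some $h\in\mathbf B$, and $f$ contains some $Y_a$. By compactness, finitely many sets $Y_a$ cover all balanced words that are supported far enough out.

Color each such plain word by an $a$ for which it belongs to $Y_a$. Lemma 3.2 gives a family $(w,M,\Sigma)$, beyond the supports of these finitely many $a$, whose members lie in a single $Y_a$. Choose a balanced $v$ beyond $M$ such that $a+(w\cup y)+v\in Y$ for all $y\in\Sigma$. Then $(a+w+v,M,\Sigma)$ is the required family. ∎

**3.4 Main Lemma:** Let $\dot\tau$ be a name for a member of a finite set, let $p\in P_\theta$, and let $k\in\omega$. There are $q\ge_k p$ and values $\tau_\eta$, for legal words $\eta$ of length $k$, such that $q$ forces:

> $\dot\tau=\tau_\eta$ for some $\eta$ whose options are those taken by $\dot g$ on the first $k$ blocks.

Proof: By 2.10 we may assume that $A$ and $D$ are nonempty, and that $p[w,m]$ decides $\dot\tau$ whenever $m\ge k$ and $w$ is balanced of length $m$. Call the value $\chi(w)$. It does not depend on $m$, and it is unchanged if we append a balanced word supported beyond the first $k$ blocks. Thus $\chi(w+e)=\chi(w)$ for balanced $w$. Define $\chi$ arbitrarily on the other words.

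*Step 1: Some ultrafilters.* For a finite set or stack $S$ of labels, let $t_S$ delete all toggles with labels in $S$. This map preserves balance and induces an endomorphism of $\Gamma$.

For $\beta\in A$, choose $a_\beta\in\Gamma$ concentrating on words that consist of a single $\beta$-toggle. Then $t_\beta a_\beta$ is the identity of $\Gamma$, and $a_\beta+t_\beta e+a_\beta\in\mathbf B$. Let $h_\beta$ be the inverse of $e+a_\beta+t_\beta e+a_\beta+e$ in the group $e+\mathbf B+e$. Put
$$U_\beta=e+a_\beta+t_\beta e,\qquad U'_\beta=a_\beta+h_\beta .$$
Then
$$U_\beta+U'_\beta=e,\qquad e+U_\beta=U_\beta=U_\beta+t_\beta e,\qquad t_\beta U_\beta=t_\beta U'_\beta=t_\beta e.\tag{1}$$
For the last equation, apply $t_\beta$ to the first and use $h_\beta=e+h_\beta$.

For stacks $S$, define
$$Z_\emptyset=e,\qquad Z_{S^\frown\beta}=t_{S^\frown\beta}\,e+t_SU'_\beta+Z_S .$$
Note that $t_Se+Z_S=Z_S$. We claim that if $S'=S$, or if $S'$ results from $S$ by a legal $\beta$-toggle, then
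$$Z_S=t_Se+t_SU_\beta+t_{S'}U'_\beta+Z_{S'}.\tag{2}$$
There are three cases, each of which follows from (1).

- If $S'=S$, the right side is $t_Se+Z_S$.
- If $S'=S^\frown\beta$, it is $t_S(e+U_\beta+t_\beta e+t_\beta e+U'_\beta)+Z_S=t_Se+Z_S$.
- If $S=S'^\frown\beta$, it is $t_Se+t_{S'}U'_\beta+Z_{S'}$, which is the definition of $Z_S$.

Put $\tau_\eta=\chi(\eta+Z_S)$, where $S$ is the final stack of $\eta$.

*Step 2: Choosing words.* List $A$ and $D$ as $\langle\beta_n\rangle$ and $\langle\delta_n\rangle$, each element infinitely often. Let $C_n\ni0$ be finite sets increasing to $D\cup\{0\}$. Working from left to right beyond the first $k$ blocks, in round $n$ we choose:

- a $(\delta_n,C_n)$-family $\mathcal Y_n$, with default $y_n$;
- a word $u_n$ of the form (balanced) $+$ ($\beta_n$-toggle) $+$ (balanced, without $\beta_n$-toggles);
- a word $u'_n$ of the form ($\beta_n$-toggle) $+$ (balanced).

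The last two forms hold for $U_{\beta_n}$-most and $U'_{\beta_n}$-most words, respectively.

A *history* of $n$ rounds consists of a legal word $\eta$ of length $k$, members $y'_j$ of $\mathcal Y_j$ for $j<n$, and stacks $S_0,\dots,S_n$. Here $S_0$ is the final stack of $\eta$, and $S_{j+1}$ either equals $S_j$ or results from it by a legal $\beta_j$-toggle. The word of this history is
$$w=\eta+\sum_{j<n}\big(t_{S_j}y'_j+t_{S_j}u_j+t_{S_{j+1}}u'_j\big).$$
We maintain
$$\chi(w+Z_{S_n})=\tau_\eta\quad\text{for every history.}\tag{3}$$

This holds for $n=0$. Given $n$ rounds, there are finitely many histories and finitely many choices of $S_{n+1}$. For each of them, (2) and (3) show that $e$-most $y$ satisfy
$$\chi\big((w+t_{S_n}y)+(t_{S_n}U_{\beta_n}+t_{S_{n+1}}U'_{\beta_n}+Z_{S_{n+1}})\big)=\tau_\eta .$$
By 3.3 choose $\mathcal Y_n$ so that all its members satisfy all these equations. Next, $U_{\beta_n}$-most words $u_n$ preserve the finitely many resulting equations when substituted for $U_{\beta_n}$. After fixing $u_n$, the same holds for $U'_{\beta_n}$-most words $u'_n$. This gives (3) for $n+1$ rounds.

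*Step 3: The condition.* Let $d$ be the infinite word $\sum_n(y_n+u_n+u'_n)$. The first $k$ blocks of $q$ are those of $p$. The point $i^q_{k+n+1}$ is the position of the first toggle of $u'_n$, and it has label $\beta_n$.

Obtain the sets $x^q_\beta$ by applying the nest of $d$. Remove all pauses of $d$ from each $T_\delta$. Take the options of $d$ as the new default. The options of block $k+n$ arise by replacing $y_n$ with the various members of $\mathcal Y_n$.

By 3.1, block $k+n$ is $\delta_n$-rich and is $c$-closed for $c\in C_n$. Its options vary only on old blocks where the default has not changed. No pause of $d$ contains a point of $q$: the point $i^q_{k+n+1}$ is the right end of a $\beta_n$-pause of $d$, and the stack of $d$ is empty there. Hence $q$ is a condition and $q\ge_k p$.

*Step 4: Verification.* By 2.5 it suffices to consider $q[\zeta,k+n]$ for balanced $\zeta$. The word $\zeta$ determines a history with $S_n$ empty. Let $\eta$ be its initial word and $w$ its word.

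Consider a $\beta$-pause $[a,b)$ of $\zeta$. Each of its endpoints beyond $i_k$ is the right end of a $\beta$-pause of $d$. In forming $w$ we delete exactly the $\beta$-toggles of $d$ that lie in such intervals $[a,b)$, and we keep the toggles of $\eta$. So the $\beta$-pauses of $w$ are the maximal intervals in the union of the $\beta$-pauses of $\zeta$ and those of the first $n$ rounds of $d$. By 2.3 and 2.4, $w$ is balanced.

Write $i^q_{k+n}=i^p_m$ and $w=w_1+w_2$, where $w_1$ has length $m$ and $w_2$ is the balanced remainder of $u'_{n-1}$ (empty if $n=0$). By 2.5, $q[\zeta,k+n]\ge p[w_1,m]$. So this condition forces
$$\dot\tau=\chi(w_1)=\chi(w)=\chi(w+e)=\tau_\eta .$$
∎

**3.5 Corollary:**

1. Every real added by $P_\theta$ lies in a closed null set coded in $V$.
2. Let $p$ have blocks $B_j$ $(j\in\omega)$. Let $\dot\sigma$ name a sequence with $\dot\sigma(j)$ in a given finite set for each $j$. Then there is $q\ge p$ with the following property. Whenever $B_j$ lies in a block $I$ of $q$, there are sets $F_j(o)$ of size at most $j$, for $o\in O^q(I)$, such that
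$$q\Vdash\dot\sigma(j)\in F_j\big(\dot g|(D^q\times I)\big).$$

Proof: Perform a fusion. At stage $m$ put $N_m=2^{m+1}\prod_{l<m}|O(I_l)|$, choose $j_m\ge N_m$ larger than all earlier $j_l$, and apply 3.4 to $\dot\sigma|j_m$ with $k=m$.

In the limit condition, $\dot\sigma|j_m$ has at most $N_m\le j_m$ possible values. Taking $\dot\sigma$ to be a name for an element of $2^\omega$ proves (1).

Also, once the option in block $m$ is specified, $\dot\sigma|j_{m+1}$ has at most $N_m$ possible values. Thin the limit condition so that its trunk contains $B_j$ for $j<j_0$, and so that a new block whose chosen block is $m$ contains all $B_j$ with $j_m\le j<j_{m+1}$. Taking the chosen blocks far apart makes this possible.

Now suppose $j_m\le j<j_{m+1}$ and $B_j$ lies in the new block $I$. Either block $m$ is the chosen block of $I$, or the generic option in block $m$ is forced to be the default. In both cases the option taken in $I$ leaves at most $N_m\le j$ values for $\dot\sigma(j)$. ∎

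## §4. The models

We first show that row $\delta$ can copy the sets produced by 3.5(2) in $P_\delta$.

**4.1 Lemma:** Let $r\in P_\theta$ and $\delta\in D^r$. There are $r^*\ge r$ and $r_0\in P_\delta$, the latter with blocks $B_j$, such that:

1. $r^*$ is obtained from $r$ by erasing the labels of the points that are not points of $r_0$.
2. Suppose $r_0\le q\in P_\delta$. For every $B_j$ contained in a block $I$ of $q$, and every $o\in O^q(I)$, let $F_j(o)$ be a set of at most $j$ strings of length $\max B_j+1$. Then some common extension of $q$ and $r^*$ forces the following. For all such $j$, each member of $F_j(\dot g|(D^q\times I))$ extends $\dot g(\delta,n)$ for some $n\in T^r_\delta\cap B_j$.

Proof: Group the blocks of $r$ into consecutive intervals $B_j$, so that each label occurs at infinitely many right endpoints. Make $B_j$ long enough to contain the following distinct blocks of $r$:

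- one *main* block, chosen so that for each $\gamma\in D^r\cap\delta$ infinitely many main blocks are $\gamma$-rich;
- $j$ *fixed* blocks and $j(j+1)$ *copying* blocks, all $\delta$-rich and $\delta$-closed;
- for each of the first $j$ elements $\gamma$ in an enumeration of $D^r\setminus\delta$, one *spare* block that is $\gamma$-rich and $\delta$-closed.

Call an option *upper* if its rows below $\delta$ are the default. By $\delta$-closure, the richness of the fixed, copying and spare blocks is witnessed by upper options. Let $r_0$ be the thinning of $r|\delta$ to the blocks $B_j$, with the main blocks as the chosen ones. Define $r^*$ by (1).

Let $q$ and the $F_j$ be given. We define a condition $r'$ with the points, labels and sets $x_\beta$ of $q$, and with rows $D'=D^q\cup D^r$.

*The default.* On the rows of $q$ use $g^q$. On the other rows use $g^r$, with two exceptions.

- If $g^q$ differs from $g^r$ on $(D^r\cap\delta)\times J$ for a main block $J$, complete it there to an option of $r$. By 2.2(2), the options of $q$ do not vary on $(D^r\cap\delta)\times J$.
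- If $B_j$ lies in a block $I$ of $q$, put upper options on its fixed blocks that together guess all members of $F_j(g^q|(D^q\times I))$ for $\delta$.

Call these exceptional blocks of $r$ *frozen*. On all other blocks of $r$, the new default agrees with $g^r$.

*The options.* Enumerate $D'$. For block $k$ of $q$, say $I$, let $C_k$ consist of $0$ and those of the first $k$ elements $c$ of $D'$ for which $I$ is $c$-closed in $q$ and all blocks of $r$ within $I$ are $c$-closed in $r$. Each $c\in D'$ lies in almost all $C_k$. If $B_j\subseteq I$, then $k\le j$, so $|C_k|\le j+1$.

A *generator* is a pattern $u$ on $D'\times I$ such that:

- its rows below $\delta$ form an option $o$ of $q$;
- it restricts to an option on each block of $r$, and is the new default on frozen blocks;
- for $B_j\subseteq I$ and $c\in C_k$, it guesses each member of $F_j(\rho_co)$ for $\delta$ at some $n\in T^r_\delta\cap B_j$.

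Every option $o$ of $q$ extends to a generator. On unfrozen main blocks, complete $o$ to an option of $r$. Off the main blocks, $o$ agrees with $g^r$ on their common rows, so we may use upper options. The copying blocks suffice for the at most $j(j+1)$ guesses. On the spare blocks we can use *arbitrary* upper options.

The options of $I$ in $r'$ are the new default and all $\rho_cu$, where $u$ is a generator and $c\in C_k$. This set is closed under $\rho_c$ for $c\in C_k$. Its members restrict to options of $q$ and of $r$, and they do not vary on frozen blocks.

Each of these options makes the guesses required in (2). For $\rho_cu$ with $c\le\delta$, the lower rows are $\rho_co$ and row $\delta$ is that of $u$. For $c>\delta$, and for the default, the lower rows are those of $g^q$, and the fixed blocks supply the guesses.

*Richness.* For $\gamma\in D^q$ keep $T^q_\gamma$. Richness for $\gamma$ is inherited from $q$. For $\gamma\in D^r\setminus\delta$, remove from $T^r_\gamma$ the trunk of $q$ and the pauses of a witness $\mathcal L$ for $q\ge r_0$. These pauses are unions of intervals $B_j$ and contain no point of $q$. So they miss the first $B_j$ in each block of $q$. Its spare blocks show that almost all blocks of $r'$ are $\gamma$-rich.

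Thus $r'$ is a condition. It extends $q$, and $\mathcal L$ witnesses $r'\ge r^*$. ∎

**4.2 Corollary:** For $\delta<\theta$, $P_\delta$ is a complete suborder of $P_\theta$.

Proof: The map $p\mapsto p|\delta$ shows that incompatibility is preserved. Given $r$, first add $\delta$ to it if necessary. By 4.1 with empty sets $F_j(o)$, every extension of $r_0$ in $P_\delta$ is compatible with $r$. ∎

**4.3 Fact:** For every $p$ and every name $\dot H$ for an element of $\omega^\omega$, there is $q\ge p$ such that
$$q[w,m]\Vdash\dot H(m)<i^q_{m+1}$$
for all $m$ and all balanced $w$ of length $m$.

Proof: In the fusion of 2.10, decide $\dot H(m)$ at stage $m$ for all $w$. Then choose $i_{m+1}$ above all the values. ∎

From now on let $\kappa,\mu,\lambda$ be as in 0.3. Let $\theta$ be the ordinal sum $\lambda+\kappa$, and force with $P_\theta$. For $\gamma<\theta$, put $R_\gamma=2^\omega\cap V[G\cap P_\gamma]$.

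**4.4 Lemma:** In $V[G]$, each $R_\gamma$ has strong measure zero, and so does every union of fewer than $\kappa$ strong measure zero sets.

Proof: Fix $\gamma$, and names $\dot X_\xi$ $(\xi<\nu)$ for strong measure zero sets, where $\nu<\kappa$. If $\kappa=\aleph_1$, the second assertion is trivial and we take $\nu=0$.

Given $p$ and $\dot H$, take $q_0\ge p$ as in 4.3. Let $n_m=i^{q_0}_{m+1}-1$ be the last element of its block $m$.

A *datum* is a pair $d=(\langle B_j\rangle,T)\in V$, where the $B_j$ are consecutive finite intervals and $T\subseteq\omega$. Define
$$\dot E_d=\{j:\dot H(m)\le n_m\text{ for all }m\text{ with }n_m\in T\cap B_j\}.$$
By 1.1, choose names $\dot\sigma_{\xi,d}$ with $\dot\sigma_{\xi,d}(j)\in2^{\max B_j+1}$ such that the following is forced. If $\dot E_d$ is infinite, then every member of $\dot X_\xi$ extends $\dot\sigma_{\xi,d}(j)$ for infinitely many $j\in\dot E_d$.

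There are $\aleph_1$ data, and by the $\aleph_2$-cc each of these names uses at most $\aleph_1$ rows. Since $\operatorname{cf}\theta=\kappa$, there is $\delta<\theta$ above $\gamma$ and $D^{q_0}$ such that all $\dot\sigma_{\xi,d}$ are $P_\delta$-names.

Add row $\delta$ to $q_0$ as in 2.6(2), with $T_\delta=\{n_m:m\in\omega\}$. Call the result $q_1$. Put
$$\dot W=\bigcup\{[\dot g(\delta,n_m)]:\dot H(m)\le n_m\}.$$
The string with index $m$ has length $n_m\ge\dot H(m)$. So it suffices to show that $q_1$ forces $\dot W$ to contain $R_\gamma$ and all the $\dot X_\xi$.

Let $r\ge q_1$. Take $r^*$, $r_0$ and $B_j$ from 4.1, and let $d=(\langle B_j\rangle,T^r_\delta)$.

*Claim: $r^*$ forces that $\dot E_d$ is infinite.*

Let $r'\ge r^*$, and let $j$ be such that $\min B_j$ is a point of $r'$. There are infinitely many such $j$. Pauses of $r^*$ are unions of blocks of $r_0$, so a witness for $r'\ge r^*$ misses $B_j$. A witness for $r^*\ge q_1$ misses $T^r_\delta$.

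Hence the combined witness for $r'\ge q_0$ misses every $n_m\in T_\delta^r\cap B_j$. Its pauses are unions of blocks of $q_0$, so it also misses $i^{q_0}_m$. Lengthen the trunk of $r'$ past $B_j$ using the empty word. By 2.5, for each of these $m$ the result extends some $q_0[w,m]$. So it forces $j\in\dot E_d$, which proves the claim.

Now let $\dot\sigma$ be any $P_\delta$-name with $\dot\sigma(j)\in 2^{\max B_j+1}$. Apply 3.5(2) in $P_\delta$ to $r_0$, and then apply 4.1 and 4.2. We obtain an extension of $r^*$ forcing that, for almost all $j$, the string $\dot\sigma(j)$ extends $\dot g(\delta,n)$ for some $n\in T^r_\delta\cap B_j$. Such an $n$ is one of the $n_m$. So this extension forces
$$[\dot\sigma(j)]\subseteq\dot W\quad\text{for almost all }j\in\dot E_d .$$

With $\dot\sigma=\dot\sigma_{\xi,d}$, it forces $\dot X_\xi\subseteq\dot W$. With $\dot\sigma(j)=\dot z|(\max B_j+1)$, where $\dot z$ is a $P_\gamma$-name for a real, it forces $\dot z\in\dot W$. Since $r\ge q_1$ was arbitrary, the lemma follows. ∎

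**4.5 Lemma:** In $V[G]$, $\mathfrak b=\aleph_1$ and $\mathfrak d=\mu$.

Proof: *Upper bounds.* For $q\in G$, let $Q(q)$ be the set of $m$ such that $q[w,m]\in G$ for some balanced $w$ of length $m$. By 2.5 this set is infinite. We claim that $Q(q|0)\subseteq Q(q)$.

Suppose $r\in G$ extends both $q$ and $(q|0)[w,m]$. Then $r\ge q|0$ has a witness that misses $i^q_m$. Use its pauses inside the trunk of $r$, and use the pauses of a witness for $r\ge q$ beyond the trunk. No pause of either witness contains $i^r_0$, and the sets $T^r_\delta$ avoid the trunk. So we obtain a witness for $r\ge q$ that misses $i^q_m$. By 2.5, $m\in Q(q)$.

Let $H\in V[G]$ be increasing, and take $q\in G$ as in 4.3. Then $H(m)<i^q_{m+1}$ for all $m\in Q(q|0)$. Thus $\omega^\omega\cap V$ is unbounded, and $\mathfrak b=\aleph_1$. Moreover, $H$ is dominated by
$$n\mapsto i^q_{m+1},\qquad\text{where }m=\min\big(Q(q|0)\setminus n\big).$$
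In $V[G]$ this function depends only on $q|0\in P_0$. Since $|P_0|=\mu^{\aleph_0}=\mu$, we get $\mathfrak d\le\mu$.

*Lower bound.* We may assume $\mu>\aleph_1$. Let $p$ and fewer than $\mu$ names $\dot f_\xi$ for elements of $\omega^\omega$ be given. Fix maximal antichains deciding their values. By the $\aleph_2$-cc, some $\beta<\mu$ occurs neither in $p$ nor in any member of these antichains.

Add $\beta$ to $p$ with $x_\beta=\omega$. In any further extension $r$, all points belong to $x^r_\beta$. So $\dot x_\beta$ is forced to be infinite.

Fix such an $r$, an index $\xi$, and an arbitrarily large point $s=i^r_m$ labelled $\beta$. Take $r'\ge r[\emptyset,m]$ extending a member $a$ of the antichain for $\dot f_\xi(s)$. Choose a point $s'=i^{r'}_k$ labelled $\beta$ above the value that $a$ decides. In $r'[\emptyset,k]$, remove $[s,s')$ from $x_\beta$.

The result still extends $a$, because $\beta\notin A^a$. It also extends $r$. Indeed, the pauses in a witness for $r'\ge r[\emptyset,m]$ begin after $s$ and do not contain $s'$, so we may add $[s,s')$ to that witness. The result forces $\min(\dot x_\beta\setminus s)>\dot f_\xi(s)$.

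So no $\dot f_\xi$ eventually dominates $n\mapsto\min(\dot x_\beta\setminus n)$. Hence $\mathfrak d\ge\mu$. ∎

**4.6 Proof of 0.3:** By 2.7 and 2.11, $P_\theta$ is proper and $\aleph_2$-cc, so it preserves cardinals and cofinalities. Statement (1) is 3.5(1), since closed null sets are nowhere dense.

By properness, every real in $V[G]$ has a name involving only countably many conditions. Since $|P_\theta|=\lambda=\lambda^{\aleph_0}$, we have $\mathfrak c\le\lambda$. Since $\operatorname{cf}\theta=\kappa>\omega$, the sets $R_\gamma$, for $\gamma$ in a cofinal subset of $\theta$ of size $\kappa$, cover $2^\omega$. With 4.4 this gives
$$\kappa\le\operatorname{add}(\mathcal S)\le\operatorname{cov}(\mathcal S)\le\kappa,$$
which is (2).

The rows of $\dot g$ are pairwise distinct. To see this, let $\gamma<\delta$ be rows of a condition, and take a $\delta$-closed, $\delta$-rich block $I$ with $\min I\ge2$. A single row guesses a set of reals of measure at most $\sum_{n\in I}2^{-n}<1$. So the options of $I$ whose rows below $\delta$ are the default have at least two different rows $\delta$. For one of these options, rows $\gamma$ and $\delta$ differ, and we can move that option into the trunk.

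Therefore $|R_\lambda|\ge\lambda$. So $\mathfrak c=\lambda$, and by 4.4 the set $R_\lambda$ witnesses (4). The rest of (3) is 4.5. ∎

Corollary 0.4 is the case $V=L$ and $\kappa=\mu=\lambda$.
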